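\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ML}{\mathrm{L}^{(p,\theta)}_{\mu}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tp}{\intercal}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Sharp conditions on the boundary for Morrey-Lorentz estimates for Hodge-type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study on which domains the system
\[
d^*(Ad\omega)+B^\tp dd^*(B\omega)=\lambda B\omega+f,
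\]
with tangential or normal boundary conditions, gains two derivatives in a Morrey-Lorentz space $X=\ML$. If the unit normal is Dini continuous, then data in $W^lX$ give solutions in $W^{l+2}X$ if and only if the normal is the trace of a pointwise multiplier of $W^{l+2}X$. This holds for all exponents, and the multiplier norm need not be small. It also holds in every Banach function space $X$ such that the maximal operator is bounded on $X$ and on its associate space. When $(l+2)p>n-\mu$, the Dini assumption is superfluous. An example shows that it cannot be dropped in general, but for every $C^1$ domain we still determine the range of $p$ up to its endpoint. The estimates allow the coefficients to be multipliers as well. Hodge decompositions and a characterization of the Gaffney inequality follow.
\end{abstract}

\tableofcontents\bigskip

\textbf{Keywords:} Morrey-Lorentz estimates, Sobolev multipliers, boundary regularity, Campanato method, Hodge Laplacian, Gaffney inequality.

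\textbf{MSC codes:} 35J57, 35B65, 46E35.

\section{Introduction}
Let $\Omega\subset\R^n$ be bounded and let $A,B$ be positive definite, possibly nonsymmetric, matrix fields. For a differential $k$-form $\omega$ put $L\omega=d^*(Ad\omega)+B^\tp dd^*(B\omega)$. We consider the Hodge system
\begin{equation}\label{P}
L\omega=\lambda B\omega+f\quad\text{in }\Omega
\end{equation}
together with one of the two pairs of boundary conditions
\begin{align}
\nu\wedge\omega&=0, & \nu\wedge d^*(B\omega)&=0 &&\text{on }\partial\Omega,\tag{T}\\
\nu\ip B\omega&=0, & \nu\ip Ad\omega&=0 &&\text{on }\partial\Omega.\tag{N}
\end{align}
For the Hodge Laplacian, the $L^p$ and Schauder theory is due to Morrey \cite{Morrey}. Sil \cite{Sil} treated general $A$ and $B$ by Campanato's method, and Kumar and Sil \cite{KS} obtained BMO estimates for Hodge-Maxwell systems. Sengupta and Sil \cite{SS} extended the theory to $W^{l+2}\ML$ for $A\in C^{l+1}$ and $B\in C^{l+2}$. More recently, Balci, Sil and Surnachev \cite{BSS} proved $W^{l+2,p(\cdot)}$ estimates for the Hodge Laplacian on $C^{l+2,1}$ manifolds.

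Rougher boundaries have been studied for related problems. Cheng and Shkoller \cite{CS} treat div-curl systems on domains of Sobolev class. Maz'ya and Shaposhnikova \cite[Chapter 14]{MS} describe the boundary by Sobolev multipliers, an approach carried over to the Stokes system in \cite{BG,BS}. That approach is perturbative and asks for a small multiplier norm. For the scalar Dirichlet problem, \cite{MS} also shows that Sobolev regularity of the boundary is necessary under a Dini condition on the normal. Filonov and Costabel (see \cite{Costabel}) constructed rough domains on which div-curl regularity fails.

In this article we prove a necessary and sufficient condition. Let $X=\ML$ with any $1<p<\infty$, $1\le\theta\le\infty$, $0\le\mu<n$, or more generally let $X$ be admissible in the sense of Definition \ref{adm}. Let $A\in C^{l+1}$, $B\in C^{l+2}$, and let $\nu$ be Dini continuous. Theorem \ref{iff} states that
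\[
\begin{array}{c}f\in W^lX\text{ implies}\\ \omega\in W^{l+2}X\end{array}
\quad\Longleftrightarrow\quad
\begin{array}{c}\nu\text{ is the trace of a pointwise}\\ \text{multiplier of }W^{l+2}X(\Omega).\end{array}
\]
For the estimate itself, $A$ and $B$ need only be Dini continuous multipliers of $W^{l+1}X$ and $W^{l+2}X$ (Theorem \ref{main}). Theorem \ref{explicit} describes what happens without the Dini condition. If $(l+2)p>n-\mu$, the equivalence holds for all $C^1$ domains, and for all Lipschitz domains when the coefficients are allowed to vary. Otherwise it can fail (Proposition \ref{example}), but on a $C^1$ domain we still find the range of $p$ up to its endpoint.

These results also correct a hypothesis in \cite{SS}, where the $W^{l+2}\ML$ estimate is stated for $C^{l+2}$ domains. That is not enough. On the scale $C^{l+2,\gamma}$ the threshold is $\gamma=1-\min\{1,n-\mu\}/p$; see Theorem \ref{explicit} and Remark \ref{correction}.

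We split \eqref{P} into four div-curl systems. For each of them, a Campanato iteration in the manner of Duzaar and Mingione \cite{DM} and Dong and Kim \cite{DK} bounds the solution pointwise by a potential of the data. The multiplier inequality is then applied to this potential rather than to the unknown, which is why no smallness is needed. For the converse, the same iteration produces solutions that do not degenerate at the boundary, and $\nu$ is an algebraic function of them. The passage to general $X$ is Rubio de Francia's extrapolation \cite{CMP}. We claim no novelty for weighted estimates with regular data, which we believe have also been studied by Mahato and Sil.

Section \ref{s2} fixes the notation and Section \ref{s3} treats multipliers. The estimates for div-curl systems are in Section \ref{s4}. The main results are stated and proved in Section \ref{s5}.

\section{Preliminaries}\label{s2}
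\subsection{Notations}
Let $n\ge2$, $N\ge1$ and $\varLambda^k=\Lambda^k\R^n\otimes\R^N$.
\begin{itemize}
\item We use $d=\sum e^i\wedge\partial_i$ and $d^*=\sum e^i\ip\partial_i$, so that $dd^*+d^*d=\Delta$.
\item $\Omega$ is a bounded Lipschitz domain with outer unit normal $\nu$. For a class $\mathcal Y$ of functions on $\Omega$, we write $\nu\in\mathcal Y$ if $\nu$ is the trace of a field with components in $\mathcal Y$.
\item $H=\{x_n>0\}$, $Q_r(z)=B_r(z)\cap H$ for $z\in\overline H$, and $Q_r=Q_r(0)$.
\item All coefficient matrices are bounded and satisfy the Legendre condition $\langle B\xi,\xi\rangle\ge c|\xi|^2$ with $c>0$.
\item A function is \emph{Dini} if it has a modulus of continuity $\varpi$ with $\int_0^1\varpi(t)\,dt/t<\infty$.
\item $M$ is the Hardy-Littlewood maximal operator and $M_sF=(M|F|^s)^{1/s}$. In norms, averages and potentials, a function given on a subset is extended by zero, after any derivatives have been taken.
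\item $a\lesssim b$ means $a\le Cb$.
\end{itemize}

\subsection{Function spaces for differential forms}
Let $u,du\in L^r(\Omega)$ with $1<r<\infty$. The condition $\nu\wedge u=0$ means that $d$ commutes with the extension of $u$ by zero. Equivalently, $u$ is a limit of forms in $C_c^\infty(\Omega)$ in the graph norm of $d$. The condition has its usual meaning on $W^{1,r}$, is preserved by bi-Lipschitz pullbacks, and implies $\nu\wedge du=0$; see \cite{MMS}. The condition $\nu\ip u=0$ is its Hodge dual.

The basic first order system is
\begin{equation}\label{D}
du=f,\qquad d^*(Bu-F)=g,\qquad \nu\wedge u=0.
\end{equation}
By means of the Hodge star, every result for \eqref{D} also applies to
\begin{equation}\label{Dstar}
d^*u=f,\qquad d(Bu-F)=g,\qquad \nu\ip u=0.
\end{equation}

Fix (T) or (N). Let $\cD_r$ be the Banach space of forms satisfying these boundary conditions and such that
\[
\omega,\ d\omega,\ d^*(B\omega),\ d^*(Ad\omega),\ dd^*(B\omega)\in L^r(\Omega).
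\]
A \emph{solution} of \eqref{P} is one that lies in $\cD_r$ for some $r>1$. A solution \emph{with boundary datum} $\omega_0$ is one with $\omega-\omega_0\in\cD_r$. Variational solutions belong to $\cD_2$, by Step 2 in the proof of Theorem \ref{main}.

\subsection{Morrey-Lorentz and admissible spaces}
Let $1<p<\infty$, $1\le\theta\le\infty$ and $0\le\mu<n$, and let $\|\cdot\|_{p,\theta}$ be a norm on the Lorentz space $\mathcal L^{(p,\theta)}$. We set
\[
\|F\|_{\ML}=\sup_{z,r}r^{-\mu/p}\|F1_{B_r(z)}\|_{p,\theta},\qquad
\mathrm L^p_\mu=\mathrm L^{(p,p)}_\mu,\qquad \tau=\frac{n-\mu}{p}.
\]

\begin{definition}\label{adm}
A Banach lattice $X$ of measurable functions on $\R^n$ with the Fatou property is \textbf{admissible} if $X$ and its associate space $X'$ contain the indicators of balls and $M$ is bounded on both. The space $W^mX(U)$ consists of the functions on $U$ whose derivatives up to order $m$ lie in $X$.
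\end{definition}

Examples are $L^p(w)$ with $w\in A_p$, and $L^{p(\cdot)}$ with a globally log-H\"older exponent bounded away from $1$ and $\infty$. If $\Phi$ is a bi-Lipschitz map of $\R^n$, then $X_\Phi=\{F\circ\Phi:F\in X\}$ is admissible together with $X$. For $X=\ML$ we have $X_\Phi=X$.

\begin{proposition}\label{extrap}
The space $\ML$ is admissible. If $X$ is admissible, then Calder\'on-Zygmund operators on $\R^n$ or on $H$ are bounded in the norm of $X$, and $(1+|x|)^{-n}\in X$. Moreover, for all $s>1$ close to $1$, we have $L^{s'}\subset X\subset L^s$ on bounded sets.
\end{proposition}
\begin{proof}
Let $X$ be admissible. The function $\sum_{j\ge0}(2\|M\|)^{-j}M^j|F|$ majorizes $|F|$ and is an $A_1$ weight with a uniform constant. By the reverse H\"older inequality, $M_s$ is bounded on $X$ for $s$ close to $1$, and likewise on $X'$. Since $X''=X$, this gives the inclusions. Also $(1+|x|)^{-n}\lesssim M1_{B_1}$. For nonzero $F\in X$ and $G\in X'$, the weight $w=M_sG/M_sF$ has a uniformly bounded $A_2$ constant. So a Calder\'on-Zygmund operator $T$ satisfies
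\[
\int|TF||G|\lesssim\|F\|_{L^2(w)}\|G\|_{L^2(1/w)}\le\int M_sF\,M_sG\lesssim\|F\|_X\|G\|_{X'}.
\]

Now let $S$ be either $M$ or the adjoint of a linearization $G\mapsto\fint_{B_{t(x)}(x)}G$ of $M$. Then $S$ is bounded on $L^q(w)$ for $w\in A_q$, uniformly in $t(\cdot)$. Fix $\mu/p<a<n/p$ and put $v=(1+|x-z|/r)^{-a}$. For $1<q<n/a$ we have $v^q\in A_1$, uniformly in $z$ and $r$. Interpolating the operator $F\mapsto vS(F/v)$, we get
\[
\|vSF\|_{p,\theta}\lesssim\|vF\|_{p,\theta}\lesssim\sum_{j\ge0}2^{-ja}(2^jr)^{\mu/p}\|F\|_{\ML}\lesssim r^{\mu/p}\|F\|_{\ML}.
\]
Thus $M$ is bounded on $\ML$ and, by duality, on its associate space.
\end{proof}

From now on $X$ is admissible and $s\in(1,\frac n{n-1})$ is as in Proposition \ref{extrap}. We decrease $s$ when necessary. Since $X=X''$, the norm of $X$ is lower semicontinuous under weak convergence in $L^s_{\rm loc}$.

\section{Pointwise inequalities and Sobolev multipliers}\label{s3}
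\subsection{Pointwise inequalities}
Fix an integer $m\ge1$ and a bounded Lipschitz open set $U$. Let $D$ be a large ball containing $\overline U$. The letter $G$ denotes a nonnegative function supported in $D$. Let $J_m=(1-\Delta)^{-m/2}$. The size of the Bessel kernel \cite{AH} gives, for any fixed $R\ge2\operatorname{diam}D$,
\begin{equation}\label{Bessel}
J_mG(x)\approx\int_0^Rt^{m-1}\fint_{B_t(x)}G\;dt,\qquad M(J_mG)\lesssim J_mG\qquad\text{in }D.
\end{equation}
Splitting the integral gives Hedberg's inequality
\begin{equation}\label{Hedberg}
J_iG\lesssim(J_mG)^{i/m}(MG)^{1-i/m}\quad\text{in }D,\qquad0\le i\le m.
\end{equation}
Moreover, $|\nabla^iJ_mG|\lesssim J_{m-i}G$ in $D$ for $i<m$, and $\nabla^mJ_m$ is a Calder\'on-Zygmund operator. So $h=J_mG$ and $G_1=MG+|\nabla^mh|$ satisfy
\begin{equation}\label{h}
|\nabla^ih|\lesssim h^{1-i/m}G_1^{i/m}\quad\text{in }D\quad(0\le i\le m),\qquad\|h\|_X+\|G_1\|_X\lesssim\|G\|_X.
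\end{equation}
For $u\in W^{m,1}(U)$, $0\le j\le m$ and $0<t\le1$, Sobolev's integral representation on cones gives, for almost every $x\in U$,
\begin{align}
|\nabla^ju(x)|&\lesssim J_{m-j}\Big(\sum_{i\le m}|\nabla^iu|\Big)(x),\label{rep}\\
|\nabla^ju(x)|&\lesssim t^{-j}\fint_{B_t(x)}|u|+t^{m-j}\sup_{r\le t}\fint_{B_r(x)}|\nabla^mu|.\label{interp}
\end{align}

For a function $V\ge1$ on $U$, we write
\[
a\prec V\qquad\text{if}\qquad|\nabla^ja|\lesssim V^{j/m}\ \text{ in }U\text{ for }0\le j\le m.
\]
By the Leibniz and chain rules, this property is preserved by products and by composition with smooth functions. Let $\cP^m$ be the class of $V\ge0$ on $U$ such that $\|VJ_mG\|_X\lesssim\|G\|_X$ for all $G$. It contains the constants and does not depend on $D$. By \eqref{Bessel}, composition with a bi-Lipschitz map $\Phi$ takes it to the corresponding class for $X_\Phi$.

We shall use the truncated maximal function
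\[
\cN V(x)=\sup_{t>0}\min\Big\{t^{-m},\fint_{B_t(x)}V\Big\},\qquad x\in U.
\]
We have $V\le\cN V\le MV$ almost everywhere. By Jensen's inequality,
\begin{equation}\label{Jensen}
\min\Big\{t^{-j},\fint_{B_t(x)}V^{j/m}\Big\}\le(\cN V(x))^{j/m},\qquad1\le j\le m.
\end{equation}

\begin{lemma}\label{trunc}
\begin{enumerate}[(i)]
\item $\cN V\cdot J_mG\lesssim MG+M(VJ_mG)$ in $U$. In particular, $\cN$ maps $\cP^m$ into itself.
\item If $a\in L^\infty\cap W^{m,1}(U)$, then $a\prec\cN(1+|\nabla^ma|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Splitting the integral in \eqref{Bessel} at $t$, we get
\[
J_mG(x)\lesssim t^mMG(x)+\inf_{B_t(x)\cap U}J_mG.
\]
Multiplying by $\min\{t^{-m},\fint_{B_t(x)}V\}$ proves (i). For (ii), let $V=1+|\nabla^ma|$ and $t=(2\cN V(x))^{-1/m}\le1$. If $r\le t$, then $r^{-m}>\cN V(x)$, and hence $\fint_{B_r(x)}V\le\cN V(x)$. Now apply \eqref{interp}.
\end{proof}

\subsection{Multipliers}
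Let $\cM^m$ be the class of bounded functions $a$ for which $u\mapsto au$ is bounded on $W^mX(U)$. For $X=L^p$, the next lemma is in \cite{MS}, and the invariance of $\cP^m$ under maximal functions goes back to \cite{MV}.

\begin{lemma}\label{mult}
We have $a\in\cM^m$ if and only if $a\prec V$ for some $V\in\cP^m$. Moreover, $\cM^m\subset\cM^j$ for $j\le m$.
\end{lemma}
\begin{proof}
If $V\in\cP^m$, then \eqref{Hedberg} gives $V^{i/m}J_iG\lesssim VJ_mG+MG$. Together with \eqref{rep} and the Leibniz rule, this shows that $a\prec V$ implies $a\in\cM^j$ for all $j\le m$.

Conversely, let $a\in\cM^m$. Then $a\in W^mX$ and $a\prec V:=\cN(1+|\nabla^ma|)\in X$. Let $G$ be bounded and $h=J_mG$. By \eqref{h},
\[
h|\nabla^ma|\le|\nabla^m(ah)|+C\sum_{i=1}^m(Vh)^{1-i/m}G_1^{i/m}.
\]
Lemma \ref{trunc}(i) and Young's inequality give $\|Vh\|_X\le\frac12\|Vh\|_X+C\|G\|_X$. The left side is finite because $h$ is bounded, so $\|Vh\|_X\lesssim\|G\|_X$. The Fatou property removes the restriction on $G$.
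\end{proof}

For $X=\ML$ and $1<q<\infty$, we introduce the explicit classes
\[
Y^m_q=\mathrm L^q_{\max\{\mu,\,n-mq\}},\qquad\cK^m_q=L^\infty\cap W^mY^m_q.
\]
On bounded sets they shrink as $q$ grows. By Lemma \ref{trunc}(ii), $a\in\cK^m_q$ if and only if $a\prec V$ for some $V\in Y^m_q$. In that case $V^{j/m}\in Y^j_q$, so $\cK^m_q\subset\cK^j_q$ for $1\le j\le m$.

\begin{proposition}\label{MLmult}
Let $X=\ML$.
\begin{enumerate}[(i)]
\item If $m>\tau$, then $\cM^m=W^mX(U)$, and its elements are H\"older continuous.
\item If $q>p$, then $\|VJ_mG\|_X\lesssim\|V\|_{Y^m_q}\|G\|_X$. Hence $\cK^m_q\subset\cM^m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\|G\|_X=1$, so that $\fint_{B_t}G\lesssim t^{-\tau}$. If $m>\tau$, then $J_mG\lesssim1$, and so every nonnegative $V\in X$ is in $\cP^m$. Also $\fint_{B_t}J_{m-1}G\lesssim t^{\gamma-1}$ for some $\gamma>0$. H\"older continuity follows from \eqref{rep} and Morrey's Dirichlet growth theorem.

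For (ii), let $\|V\|_{Y^m_q}=1$ and $a=\min\{m,(n-\mu)/q\}<\tau$. Then $Y^m_q=\mathrm L^q_{n-aq}$, and $J_mG\lesssim I_aG$, where $I_a$ is the Riesz potential. The Fefferman-Phong inequality \cite{SW} states that $\|VI_aG\|_{L^t}\lesssim\|V\|_{\mathrm L^q_{n-aq}}\|G\|_{L^t}$ for $1<t<q$. By interpolation it holds in $\mathcal L^{(p,\theta)}$. On a ball $B_r$ we have $I_aG\lesssim I_a(G1_{B_{2r}})+r^{a-\tau}$. Therefore
\[
\|1_{B_r}VI_aG\|_{p,\theta}\lesssim r^{\mu/p}+r^{a-\tau}r^{n/p-a}\lesssim r^{\mu/p}.\qedhere
\]
\end{proof}

\begin{definition}
We say that $B$ satisfies $(H_m)$ on $\Omega$ if $\Omega$ is $C^1$, $B\in C(\overline\Omega)$, and one of the following holds.
\begin{enumerate}[(a)]
\item $\nu$ and $B$ are Dini and belong to $\cM^m$.
\item $X=\ML$, and $\nu$ and $B$ belong to $\cK^m_q$ for some $q>p$.
\end{enumerate}
\end{definition}
The condition passes to $B^\tp$, to $B^{-1}$, to the identity matrix, and to smaller $m$. If $m\ge\tau$, then (b) implies (a), by Proposition \ref{MLmult}(ii) and by Proposition \ref{MLmult}(i) applied to $Y^m_q=\mathrm L^q_\mu$.

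\section{Crucial estimates}\label{s4}
Until Section \ref{normal}, the degree $k\in\{0,\dots,n\}$ is arbitrary.

\subsection{Estimates for constant coefficients}
Let $Z_r$ be the space of closed forms $u\in L^r(H)$ with $e^n\wedge u=0$ on $\partial H$. It is the closure of $dC_c^\infty(H)$. To see this, translate and mollify, so that $u$ is smooth and vanishes near $\partial H$. Then $u=d\phi$ with $\phi=\int_0^{x_n}e^n\ip u\,dt$, and $\phi/x_n\in L^r$ by Hardy's inequality. Hence $d(\eta(\cdot/R)\phi)\to u$ for a standard cut-off $\eta$. In particular, $Z_r$ annihilates the coclosed forms in $L^{r'}(H)$.

If $e^n\wedge\xi=0$ and $e^n\ip B\xi=0$, then $\langle B\xi,\xi\rangle=0$. It follows that
\begin{equation}\label{nonchar}
|\xi|\lesssim|e^n\wedge\xi|+|e^n\ip B\xi|.
\end{equation}
Thus the equations in \eqref{D} can be solved for $\partial_nu$.

\begin{lemma}\label{const}
Let $\bar B$ be constant.
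\begin{enumerate}[(i)]
\item Let $v\in L^s(Q_r(z))$ satisfy $dv=0$, $d^*(\bar Bv)=0$, and $e^n\wedge v=0$ on $B_r(z)\cap\partial H$. Then, for all $j\ge0$ and all constant forms $c$,
\[
\sup_{Q_{r/2}(z)}|\nabla^jv|\lesssim r^{-j}\fint_{Q_r(z)}|v|,\qquad
\sup_{Q_{r/4}(z)}|\nabla v|\lesssim r^{-1}\fint_{Q_r(z)}|v-c|.
\]
\item For $F\in L^r(H)$, $1<r<\infty$, there is a unique $u=T_{\bar B}F\in Z_r$ with $d^*(\bar Bu-F)=0$. The map $T_{\bar B}$ is a Calder\'on-Zygmund operator on $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u\in C_c^\infty(\overline H)$ with $e^n\wedge u=0$ on $\partial H$. For $i<n$, the forms
\[
\partial_iu-e^i\ip du=d(e^i\ip u),\qquad
\bar B\partial_iu-e^i\wedge d^*(\bar Bu)=d^*(e^i\wedge\bar Bu)
\]
are orthogonal in $L^2(H)$. With \eqref{nonchar}, this gives $\|\nabla u\|_{L^2}\lesssim\|du\|_{L^2}+\|d^*(\bar Bu)\|_{L^2}$.

Mollifying $v$ in $x'$ makes it smooth, again by \eqref{nonchar}. We apply the last inequality to cut-offs of its tangential derivatives and recover the other derivatives from the equations. This proves the first estimate with an $L^2$ average on the right, and the usual iteration lowers the exponent to $1$.

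If $z_n\ge r/2$, the second estimate is the first one for $v-c$ on $B_{r/2}(z)$. Otherwise, test $dv=0$ with a bump function on $B_r(z)$ that meets $\partial H$. This gives $|e^n\wedge c|\lesssim\fint_{Q_r(z)}|v-c|$, and we apply the first estimate to $v-e^n\wedge(e^n\ip c)$.

(ii) For $r=2$ we use the Lax-Milgram theorem on $Z_2$. The adjoint of $T_{\bar B}$ is $T_{\bar B^\tp}$. Let $x,y\in H$ and $t=|x-y|/4$. By (i), $T_{\bar B^\tp}$ maps $L^2(Q_t(x))$ to $L^\infty(Q_t(y))$ with norm $\lesssim t^{-n/2}$. So $T_{\bar B}$ maps $L^1(Q_t(y))$ to $L^2(Q_t(x))$ with the same bound. By (i) again, its kernel satisfies $|\nabla_x^jK(x,y)|\lesssim t^{-n-j}$, and by symmetry the same holds in $y$. Hence $T_{\bar B}$ is a Calder\'on-Zygmund operator, and existence in $L^r$ follows by density. Finally, if $u\in Z_r$ and $d^*(\bar Bu)=0$, then $\int\langle u,\phi\rangle=\int\langle\bar Bu,T_{\bar B^\tp}\phi\rangle=0$ for every $\phi\in L^{r'}$.
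\end{proof}

For variable $B$, the conditions $u\in Z_s$ and $d^*(Bu-F)=0$ are equivalent to $u=T_{\bar B}(F+(\bar B-B)u)$. If $\|B-\bar B\|_{L^\infty}$ is small, a Neumann series gives a unique solution $u=T_BF$. Taking $\|B-\bar B\|_{L^\infty}$ small enough, we can make $T_B$ bounded in any prescribed finite list of admissible norms. We can also make it bounded on $L^r(w)$, for finitely many $r$ and all $w$ with a prescribed bound on the $A_1$ constant. We then call $B$ \emph{almost constant}.

\subsection{Decay estimates}
\begin{lemma}\label{decay}
There are $\kappa,\delta_0\in(0,\frac14)$ with the following property. Let $r\le1$, and let $u\in L^s(Q_r(z))$ satisfy $du=0$, $d^*(Bu-F)=0$, and $e^n\wedge u=0$ on $B_r(z)\cap\partial H$. For a constant coefficient $\bar B$, put $r_j=\kappa^jr$ and
\[
c_j=\fint_{Q_{r_j}(z)}u,\qquad E_j=\Big(\fint_{Q_{r_j}(z)}|u-c_j|^s\Big)^{1/s},\qquad\varpi_j=\sup_{Q_{r_j}(z)}|B-\bar B|.
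\]
Let $\delta\le\delta_0$.
\begin{enumerate}[(i)]
\item If $\sum_j\varpi_j\le\delta$ and $F\in W^{1,1}$, then
\[
\sup_j|c_j-c_0|\lesssim E_0+\delta|c_0|+J_1(1_{Q_r(z)}|\nabla F|)(z).
\]
\item If $F=0$, $\varpi_0\le\delta^2$ and $E_0\le\delta|c_0|$, then for all $j$
\[
E_j\le\delta|c_j|,\qquad(1-C\delta)^j|c_0|\le|c_j|\le(1+C\delta)^j|c_0|.
\]
\end{enumerate}
The constants depend only on $n,N,s$ and the ellipticity bounds of $\bar B$.
\end{lemma}
\begin{proof}
Let $Q=Q_{r_j}(z)$ and $v=T_{\bar B}\big(1_Q(F-\fint_QF+(\bar B-B)u)\big)$. Lemma \ref{const}(ii) and the Sobolev-Poincar\'e inequality give
\[
\Big(\fint_Q|v|^s\Big)^{1/s}\lesssim\varpi_j(|c_j|+E_j)+r_j\fint_Q|\nabla F|.
\]
Lemma \ref{const}(i) applies to $u-v$ in $Q$ with $c=c_j$. Fixing $\kappa$ small, we obtain
\[
E_{j+1}\le\tfrac14E_j+C\varpi_j(|c_j|+E_j)+Cr_j\fint_Q|\nabla F|,\qquad|c_{j+1}-c_j|\le CE_j.
\]
In case (i), summation yields
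\[
\max_{j\le i+1}|c_j-c_0|\lesssim\sum_{j\le i}E_j\lesssim E_0+\delta\max_{j\le i}|c_j|+J_1(1_{Q_r(z)}|\nabla F|)(z),
\]
and we absorb $\delta\max|c_j-c_0|$. In case (ii), suppose $E_j\le\delta|c_j|$. Then $|c_{j+1}-c_j|\le C\delta|c_j|$ and $E_{j+1}\le(\frac14+2C\delta)\delta|c_j|\le\delta|c_{j+1}|$. The claim follows by induction.
\end{proof}

\subsection{Flattening the boundary}\label{flatsec}
Near a boundary point write $\Omega=\{x_n>\varphi(x')\}$, with $\varphi$ Lipschitz on $\R^{n-1}$. Let $\zeta$ be a mollifier supported in the unit ball. As in \cite{MS}, we use the map
\[
\Phi(x',t)=\Big(x',\ (1+2\operatorname{Lip}\varphi)\,t+\int\varphi(x'+ty)\zeta(y)\,dy\Big).
\]
It is bi-Lipschitz on $\R^n$, and it maps $H$ diffeomorphically onto $\{x_n>\varphi\}$. It satisfies
\[
|\nabla\Phi-I|\lesssim\operatorname{Lip}\varphi,\qquad|\nabla^{j+1}\Phi|\lesssim t^{-j}.
\]
If $\nabla\varphi$ is continuous or Dini, so is $\nabla\Phi$.

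Write $\Phi^*u=S_k\,(u\circ\Phi)$ on $k$-forms, and let $\mathsf j=\det\nabla\Phi$. A change of variables in the weak form of \eqref{D} shows that $\Phi^*u$ solves \eqref{D} with the data
\begin{equation}\label{transform}
\begin{aligned}
\hat B&=\mathsf j\,S_k^{-\tp}(B\circ\Phi)S_k^{-1},&\hat f&=\Phi^*f,\\
\hat F&=\mathsf j\,S_k^{-\tp}(F\circ\Phi),&\hat g&=\mathsf j\,S_{k-1}^{-\tp}(g\circ\Phi).
\end{aligned}
\end{equation}
The matrix $\hat B$ again satisfies the Legendre condition.

\begin{lemma}\label{flat}
Let $z\in\partial H$. Suppose that $\tilde\nu\prec V$ in $\Phi(Q_R(z))$, where $V\in L^s$, and that $\tilde\nu$ has trace $\nu$ on the graph of $\varphi$. Let $V_j=\cN^jV$ be the $j$-th iterate. Then, for some $c>0$,
\[
\nabla\Phi\prec V_m\circ\Phi\ \text{ in }Q_{cR}(z),\qquad\nabla\Phi^{-1}\prec V_m\ \text{ in }\Phi(Q_{cR}(z)).
\]
The constants depend only on $n$, $m$, $\operatorname{Lip}\varphi$ and the constant in $\tilde\nu\prec V$.
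\end{lemma}
\begin{proof}
Since $\nabla\varphi=-\nu'/\nu_n$, some smooth function $a$ of $\tilde\nu$ has trace $\nabla\varphi$, and $a\prec V$. Let $1\le j\le m$. Assume that $|\nabla^{i+1}\Phi|\lesssim(V_{j-1}\circ\Phi)^{i/m}$ for $i<j$, which is true for $j=1$. By the chain rule, $b=a\circ\Phi$ satisfies $|\nabla^jb|\lesssim(V_{j-1}\circ\Phi)^{j/m}$.

Up to additive constants, the entries of $\nabla\Phi$ have the form $\int\nabla\varphi(x'+ty)\cdot\psi(y)\,dy$ with $\psi\in C_c^\infty$. This operation sends polynomials $P$ of degree less than $j$ to polynomials of degree less than $j$. The trace and Poincar\'e inequalities therefore give
\begin{align*}
|\nabla^{j+1}\Phi(x',t)|&\lesssim t^{-j}\inf_P\fint_{|y-x'|<t}|\nabla\varphi-P|\\
&\lesssim\min\Big\{t^{-j},\fint_{\{|y-x'|<t\}\times(0,t)}|\nabla^jb|\Big\}.
\end{align*}
On a smaller half ball, the right side is $\lesssim(V_j\circ\Phi)^{j/m}$ by \eqref{Jensen}. This closes the induction. The second assertion follows by repeated differentiation of $\nabla\Phi^{-1}=(\nabla\Phi)^{-1}\circ\Phi^{-1}$.
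\end{proof}

If $V\in\cP^m$, then $V_m\in\cP^m$. The chain rule, \eqref{rep} and \eqref{Hedberg} then show that the pullback and the maps in \eqref{transform} identify $W^jX$ locally with $W^jX_\Phi$, for all $j\le m$.

\subsection{Boundary estimates}
\begin{lemma}\label{reduction}
Let $B$ be almost constant. Let $u,f,g,F\in L^s(H)$ vanish outside $Q_1$ and satisfy \eqref{D} in $H$. Then
\begin{equation}\label{formula}
u=u_1+T_B(F+u_2-Bu_1),
\end{equation}
where $|u_1|+|u_2|\lesssim J_1(|f|+|g|)$ in $Q_3$ and
\[
\|u_1\|_{W^mX(Q_3)}+\|u_2\|_{W^mX(Q_3)}\lesssim\|f\|_{W^{m-1}X(H)}+\|g\|_{W^{m-1}X(H)}.
\]
Outside $Q_2$, the forms $u_1,u_2$ and their derivatives are $\lesssim(\|u\|_{L^1}+\|F\|_{L^1})|x|^{-n}$.
\end{lemma}
\begin{proof}
Let $\mathsf R$ be the reflection in $\partial H$. For a form $v$ extended by zero, put $\tilde v=v-\mathsf R^*v$. Then $d\tilde u=\tilde f$ in $\R^n$. Also $d^*(Bu-F)^\sim=\tilde g$ in $\R^n$, because $\phi-\mathsf R^*\phi$ has zero tangential part on $\partial H$ for every test form $\phi$. Using the Newtonian potential, set
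\[
u_1=d^*\Delta^{-1}\tilde f,\qquad u_2=d\Delta^{-1}\tilde g.
\]
Then $du_1=f$ and $d^*u_2=g$ in $H$. Since $\mathsf R^*u_1=-u_1$, we have $e^n\wedge u_1=0$ on $\partial H$. The pointwise bounds follow from the kernels. Thus $u-u_1\in Z_s$ and $Bu-F-u_2$ is coclosed, which is \eqref{formula}.

The map $f\mapsto\nabla^2\Delta^{-1}\tilde f$ is a Calder\'on-Zygmund operator on $H$, and it commutes with tangential derivatives. Normal derivatives are recovered from $\partial_n^2=\Delta-\sum_{i<n}\partial_i^2$. This proves the norm estimate.
\end{proof}

The next theorem is the main estimate. The majorant $V$ in it may be arbitrarily large.

\begin{theorem}\label{half}
Let $B\in C(\overline H)$ be almost constant, with $B=\bar B$ outside $Q_1$ and $B\prec V$ in $Q_2$. Assume one of the following.
\begin{enumerate}[(a)]
\item $B$ is Dini and $V\in\cP^m$.
\item $X=\ML$, $m<\tau$, and $V\in Y^m_q$ for some $q>p$.
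\end{enumerate}
Then $\|T_BF\|_{W^mX(H)}\lesssim\|F\|_{W^mX(H)}$ for all $F\in W^mX(H)\cap W^{m,s}(H)$.
\end{theorem}
\begin{proof}
\emph{Step 1: approximation.} Let $B_\varepsilon(x)=\int B(x+\varepsilon y)\zeta(y)\,dy$, where the mollifier $\zeta$ is supported in $Q_1$. The matrix $B_\varepsilon$ is almost constant and has the modulus of continuity of $B$. It equals $\bar B$ outside $Q_2$. By \eqref{Jensen}, $B_\varepsilon\prec\cN V$ uniformly in $\varepsilon<1$, and $\cN V$ satisfies the same hypothesis as $V$. Moreover $T_{B_\varepsilon}F\to T_BF$ in $L^s$. We may therefore assume that all derivatives of $B$ are bounded, provided that these bounds do not enter the estimate.

\emph{Step 2: differentiation.} Let $u=T_BF$, and let $\partial$ be a tangential derivative of order $j\le m$. Difference quotients in $L^s$ give
\[
\partial u=T_B\big(\partial F-[\partial,B]u\big).
\]
Differentiate the equations $j-1$ times and use \eqref{nonchar}, with an induction on the number of normal derivatives. We get
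\[
|\nabla^ju|\lesssim|\nabla_{x'}^ju|+|\nabla^jF|+\sum_{i=1}^j|\nabla^iB||\nabla^{j-i}u|.
\]
By induction on $j$, these relations show that $u\in W^mX\cap W^{m,s}$ and that
\[
\|u\|_{W^mX}\lesssim\|F\|_{W^mX}+\sum_{j<m}\|1_{Q_2}V^{1-j/m}\nabla^ju\|_X.
\]
Now apply \eqref{interp} in $Q_2$ with $t=\delta V(x)^{-1/m}$. For $j<m$ this gives
\[
V^{1-j/m}|\nabla^ju|\lesssim\delta M(\nabla^mu)+\delta^{-m}VM(1_{Q_2}u).
\]
Choosing $\delta$ small, we arrive at
\begin{equation}\label{tame}
\|u\|_{W^mX}\lesssim\|F\|_{W^mX}+\|VM(1_{Q_2}u)\|_X.
\end{equation}
It remains to bound the last term when $\|F\|_{W^mX}=1$.

\emph{Step 3: case (a).} We apply Lemma \ref{decay}(i) at each Lebesgue point $z\in Q_2$ of $u$, with $B(z)$ as the constant coefficient. The radius is fixed by the Dini modulus. Since $\|u\|_{L^s(Q_3)}\lesssim\|u\|_X\lesssim1$, we obtain from \eqref{rep} that
\[
|u|\lesssim1+J_1(1_{Q_3}|\nabla F|)\lesssim J_mG\quad\text{in }Q_2,\qquad G=1_{Q_3}\Big(1+\sum_{j\le m}|\nabla^jF|\Big).
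\]
By \eqref{Bessel}, $\|VM(1_{Q_2}u)\|_X\lesssim\|VJ_mG\|_X\lesssim1$.

\emph{Step 4: case (b).} Decrease $q$ so that $m+\mu/p<n/q$. Then $Y^m_q=\mathrm L^q_{n-mq}$. Fix $q_1\in(p,q)$. For $z\in Q_2$ and $r\le1$, let $w=M_{q_1}(V1_{B_r(z)})$. For $t<q_1$, the $A_1$ constant of $w^t$ is bounded in terms of $n$ and $t/q_1$ alone. So $MT_B$ is bounded on $L^t(w^t)$ for two fixed exponents $t$ on either side of $p$. By interpolation,
\[
\|1_{B_r(z)}VMu\|_{p,\theta}\le\|wMu\|_{p,\theta}\lesssim\|wF\|_{p,\theta}.
\]
We have $w\le M_{q_1}V\in Y^m_q$. By Proposition \ref{MLmult}(ii) and \eqref{rep}, the ball $B_{2r}(z)$ contributes at most $Cr^{\mu/p}$ to the right side. Outside $B_{2^jr}(z)$, $j\ge1$, we have $w\lesssim2^{-jn/q_1}r^{-m}$. Furthermore,
\[
\|F1_{B_t(z)}\|_{p,\theta}\lesssim t^{m+\mu/p}.
\]
This is trivial for $t\ge1$. For $t<1$ it follows from Proposition \ref{MLmult}(ii) applied to $t^{-m}1_{B_t(z)}$. Summing over dyadic annuli gives $\|wF\|_{p,\theta}\lesssim r^{\mu/p}$, as required.
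\end{proof}

\subsection{Global estimates}
\begin{theorem}\label{global}
Let $\Omega$ be $C^1$ and $B\in C(\overline\Omega)$. Consider solutions $u$ of \eqref{D} that lie in $L^s(\Omega)$ for some $s>1$.
\begin{enumerate}[(i)]
\item Let $1<r\le\tilde r<\infty$ with $\frac1r-\frac1{\tilde r}<\frac1n$. If $f,g\in X+L^r$ and $F\in X+L^{\tilde r}$, then $u\in X+L^{\tilde r}$. In particular, $f,g,F\in X$ implies $u\in X$.
\item If $u_j,f_j,g_j$ are bounded in $L^r$ and $F_j$ converges in $L^r$, then a subsequence of $u_j$ converges in $L^r$.
\item If $B$ satisfies $(H_m)$, $f,g\in W^{m-1}X$ and $F\in W^mX$, then $u\in W^mX$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a cut-off $\eta$, the form $\eta u$ solves \eqref{D} with the data
\begin{equation}\label{cut}
\eta f+d\eta\wedge u,\qquad\eta g+d\eta\ip(Bu-F),\qquad\eta F.
\end{equation}
Near a boundary point $\Phi(0)$, we flatten and replace $X$ by $X_\Phi$. We replace $\hat B$ by $\hat B(0)+\chi(\hat B-\hat B(0))$, where the cut-off $\chi$ equals $1$ on the support of $\eta\circ\Phi$. This coefficient is almost constant if the supports are small. Near an interior point, a translation into $Q_1$ takes the place of $\Phi^{-1}$. So \eqref{formula} holds for each piece of a finite partition of unity.

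(i) Suppose that $u\in X+L^t$ with $t\le r$. Let $t\le\tilde t\le\tilde r$ with $1/t-1/\tilde t<1/n$. The first two data in \eqref{cut} lie in $X+L^t$, so $u_1,u_2\in X+L^{\tilde t}$. By \eqref{formula}, $u\in X+L^{\tilde t}$. Starting from $t=s$, we reach $\tilde r$ in finitely many steps. For large $r$ we have $X+L^r=X$ on $\Omega$.

(ii) By Lemma \ref{reduction} with $X=L^r$ and Rellich's theorem, the corresponding forms $u_1,u_2$ range over a precompact subset of $L^r(H)$. Now use \eqref{formula}.

(iii) We move $d^*F$ into $g$. By (i) and induction on $m$, we may assume that $u\in W^{m-1}X$. The data \eqref{cut} then lie in $W^{m-1}X$. By Lemmas \ref{mult} and \ref{flat}, the new coefficient satisfies the hypotheses of Theorem \ref{half}. Lemma \ref{reduction} shows that $u_1$ and $u_2-Bu_1$ lie in $W^mX(H)\cap W^{m,s}(H)$. We apply Theorem \ref{half} in \eqref{formula} and return to $\Omega$.
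\end{proof}

\subsection{Recovering the normal from solutions}\label{normal}
Let $1\le k\le n-1$. For $F\in L^2(\Omega)$, the Lax-Milgram theorem gives a unique $u=T^\Omega F$ in the $L^2$ closure of $dC_c^\infty(\Omega)$ such that $d^*(Bu-F)=0$. When $F\in C_c^\infty(\Omega)$, we call $T^\Omega F$ a \emph{test field} for $B$. Put $\Xi=\{\xi\in\varLambda^k:e^n\wedge\xi=0\}$.

\begin{lemma}\label{test}
Let $z_0\in\partial H$, and let $B_{3r}(z_0)$ lie in a boundary chart. Suppose that $|\hat B-\bar B|\le\delta^2$ in $Q_{3r}(z_0)$. Then there are test fields $u_\xi=T^\Omega F_\xi$, linear in $\xi\in\Xi$, with the following properties. The form $F_\xi$ is supported in $\Phi(Q_{3r}(z_0)\setminus Q_{2r}(z_0))$, and
\[
|\nabla^jF_\xi|\le C_{j,\delta}\,r^{-j}|\xi|,\qquad\Big(\fint_{Q_{2r}(z_0)}|\Phi^*u_\xi-\xi|^2\Big)^{1/2}\le C\delta^2|\xi|.
\]
The constants do not depend on $z_0$ or $r$, and $C$ does not depend on $\delta$.
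\end{lemma}
\begin{proof}
By scaling, let $z_0=0$ and $r=1$. Take $\eta\in C_c^\infty(B_3)$ with $\eta=1$ on $B_2$, and put
\[
v=d(\eta\,x_n\,e^n\ip\xi),\qquad y=\frac1{n-k}\,d^*(\eta\,x\wedge\bar B\xi).
\]
In $Q_2$ we have $v=\xi$ and $y=\bar B\xi$. So we can choose $\hat F_\xi\in C_c^\infty(Q_3\setminus\overline{Q_2})$, linear in $\xi$, within $\delta^2|\xi|$ of $\bar Bv-y$ in $L^2$. Then
\[
\hat Bv-\hat F_\xi-\hat e=y,\qquad\|\hat e\|_{L^2}\lesssim\delta^2|\xi|.
\]
Since $y$ is coclosed, returning to $\Omega$ by \eqref{transform} gives $(\Phi^{-1})^*v=T^\Omega(F_\xi+e)$. The $L^2$ bound for $T^\Omega$ finishes the proof.
\end{proof}

Consequently, for small $\delta$ and every $z\in\overline{Q_r(z_0)}$, Lemma \ref{decay} applies to $\Phi^*u_\xi$ in $Q_r(z)$ with $F=0$ and
\begin{equation}\label{start}
|c_0-\xi|+E_0\le C\delta^2|\xi|.
\end{equation}

Let $\mathbf U(x)$ be the linear map $\xi\mapsto u_\xi(x)$. At a boundary point where its trace is injective, its range is the kernel of $\nu\wedge\cdot\,$, by a count of dimensions. The orthogonal projection onto that range is then
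\begin{equation}\label{proj}
\mathbf P=\mathbf U(\mathbf U^\tp\mathbf U)^{-1}\mathbf U^\tp=\sum_{i,j}\nu_i\nu_j\,e^i\wedge(e^j\ip\cdot\,).
\end{equation}
For $1\le k\le n-1$, the operators $e^i\wedge(e^j\ip\cdot\,)$ are linearly independent, as one sees by applying them to the basis forms. So $\nu\otimes\nu$ is a linear function of $\mathbf P$. In a chart we have $\nu_n\le-c<0$, and hence $\nu$ is a smooth function of $\mathbf P$.

\begin{proposition}\label{recover}
Suppose that all test fields for $B$ belong to $W^mX(\Omega)$.
\begin{enumerate}[(i)]
\item If $\nu$ and $B$ are Dini, then test fields are bounded, and $\nu$ is the trace of a smooth function of $x$ and of finitely many test fields.
\item Let $X=\ML$ and $m>\tau$. If $\Omega$ is $C^1$ and $B\in C(\overline\Omega)$, then $\nu\in W^mX$. The same is true for Lipschitz $\Omega$ if the hypothesis holds for every constant $B$.
\item Let $X=\ML$ and $m\le\tau$. Suppose that $\Omega$ and $B$ are $C^1$, and that $\|T^\Omega F\|_{W^mX}\lesssim\|F\|_{W^mX}$ for $F\in C_c^\infty(\Omega)$. Then $\nu\in\cK^m_q$ for every $q\in(1,p)$.
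\end{enumerate}
\end{proposition}
\begin{proof}
By a partition of unity, it is enough to extend $\nu$ near each boundary point $x_0=\Phi(z_0)$.

(i) Boundedness follows from Lemma \ref{decay}(i). For small $\delta$ and $r$, the same lemma and \eqref{start} give $|\Phi^*u_\xi-\xi|\le|\xi|/2$ in $Q_r(z_0)$. So near $x_0$ the map $\mathbf U$ stays in a compact set of injective maps, and \eqref{proj} applies.

(ii) By Proposition \ref{MLmult}, test fields lie in $C^{0,\gamma}(\overline\Omega)$ for a fixed $\gamma>0$. Choose $\delta$ with $1-C\delta>\kappa^\gamma$, and then $r$ so small that Lemma \ref{test} applies. If $u_\xi(x_0)=0$, the averages of $\Phi^*u_\xi$ at $z_0$ satisfy $|c_j|\lesssim\kappa^{j\gamma}$. By Lemma \ref{decay}(ii) and \eqref{start}, this forces $\xi=0$. Thus $\mathbf U$ is injective near $x_0$, and \eqref{proj} gives $\nu\in W^mX$.

If $\Omega$ is only Lipschitz, we first apply the linear map $(x',x_n)\mapsto(x',\varepsilon x_n)$. The test fields for the identity matrix on the image pull back to test fields for a constant matrix on $\Omega$. So they lie in $W^mX$. The new graph function is $\varepsilon\varphi$, and therefore $|\hat B-I|\le\delta^2$ for small $\varepsilon$. The preceding argument shows that $\varepsilon\nabla\varphi$, and hence $\nu$, is locally the trace of a function in $W^mX$.

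(iii) Fix $q_1\in(q,p)$. Work in a chart so small that $|\hat B-\bar B|\le\delta^2$, with $\delta$ to be chosen. We use Lemma \ref{test} for all $z_0$ and $r$ in this chart. Since $\|F_\xi\|_{W^mX}\lesssim r^{\tau-m}|\xi|$, the hypothesis gives
\begin{equation}\label{scale}
\Big(\fint_{B_r(x_0)}|\nabla^m\mathbf U|^{q_1}\Big)^{1/q_1}\lesssim r^{-m}.
\end{equation}
For $z\in Q_r(z_0)$, use Lemma \ref{decay}(ii) up to the first $j$ with $r_j\le\delta z_n$. On $B_{r_j}(z)$ we have $|\nabla\hat B|\lesssim1/z_n$. So Lemma \ref{decay}(i) applies there and gives $|\Phi^*u_\xi(z)-c_j|\le C\delta|c_j|$. Hence, in $\Omega'=\Omega\cap B_{cr}(x_0)$,
\begin{equation}\label{twosided}
\vartheta^{-1}|\xi|\lesssim|\mathbf U\xi|\lesssim\vartheta|\xi|,\qquad\vartheta(x)=\big(r/\dist(x,\partial\Omega)\big)^{C\delta}.
\end{equation}
On almost every vertical line, $\mathbf U$ is H\"older continuous with exponent $1-1/q$. For small $\delta$, \eqref{twosided} therefore shows that its trace is injective almost everywhere. So the trace of $\mathbf P=\mathbf U(\mathbf U^\tp\mathbf U)^{-1}\mathbf U^\tp$ satisfies \eqref{proj}.

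Put $V_0=r^{-m}+M(1_{\Omega'}\nabla^m\mathbf U)$. We have $M(1_{\Omega'}\vartheta)\lesssim\vartheta$ in $\Omega'$. Thus \eqref{interp}, with $t$ a small multiple of $V_0^{-1/m}$, gives $|\nabla^j\mathbf U|\lesssim\vartheta V_0^{j/m}$ in $\Omega\cap B_{cr/2}(x_0)$. Since $\mathbf P$ is bounded, we get $\mathbf P\prec V:=\vartheta^{C_m}V_0$ on this set. For small $\delta$, H\"older's inequality and \eqref{scale} give $(\fint V^q)^{1/q}\lesssim r^{-m}$. Lemma \ref{flat} now yields
\[
\Big(\fint_{Q_{c'r}(z_0)}|\nabla^{m+1}\Phi|^q\Big)^{1/q}\lesssim r^{-m},
\]
uniformly in $z_0$ and $r$. On balls far from $\partial H$ relative to their radius, the same bound follows from $|\nabla^{m+1}\Phi|\lesssim t^{-m}$. So $\nabla\Phi$, and then $\nabla\Phi^{-1}$, is locally in $\cK^m_q$. Finally, $\nu=-\nabla\varrho/|\nabla\varrho|$, where $\varrho$ is the last component of $\Phi^{-1}$.
\end{proof}

\section{Main results}\label{s5}
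In this section $1\le k\le n-1$, $l\ge0$, and $X$ is admissible. The matrix fields $A$ and $B$ act on $\varLambda^{k+1}$ and $\varLambda^k$. One of (T) and (N) is fixed.

\subsection{Estimates for Hodge systems}
For $\lambda\in\R$, let $\mathcal E_\lambda$ be the space of solutions of \eqref{P} with $f=0$. Let $\mathcal E_\lambda^*$ be the same space for the adjoint problem, in which $A$ is replaced by $A^\tp$ and the term $\lambda B\omega$ by $\lambda B^\tp\omega$.

\begin{theorem}\label{main}
Let $\Omega$ be $C^1$ and $A,B\in C(\overline\Omega)$.
\begin{enumerate}[(i)]
\item The spaces $\mathcal E_\lambda$ and $\mathcal E^*_\lambda$ have the same finite dimension and lie in $L^r$ for all $r<\infty$. The set $\sigma=\{\lambda:\mathcal E_\lambda\ne0\}$ is contained in $(-\infty,0]$ and has no finite limit point. For $f\in X$, problem \eqref{P} has a solution if and only if $f\perp\mathcal E_\lambda^*$.
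\item Let $A$ and $B$ satisfy $(H_{l+1})$, and let $f\in W^lX$. Then every solution satisfies
\[
\|\omega\|_{W^{l+1}X}+\|d\omega\|_{W^{l+1}X}+\|d^*(B\omega)\|_{W^{l+1}X}\le C\big(\|f\|_{W^lX}+\|\omega\|_{L^1}\big).
\]
\item Let $A$ satisfy $(H_{l+1})$ and let $B$ satisfy $(H_{l+2})$. Let $f\in W^lX$ and $\omega_0\in W^{l+2}X$. A solution with boundary datum $\omega_0$ exists if and only if $f+\lambda B\omega_0-L\omega_0\perp\mathcal E^*_\lambda$. Every such solution lies in $W^{l+2}X$, and
\[
\|\omega\|_{W^{l+2}X}\le C\big(\|f\|_{W^lX}+\|\omega_0\|_{W^{l+2}X}+\|\omega\|_{L^1}\big).
\]
\end{enumerate}
The constants do not depend on $\omega,f,\omega_0$. If $\lambda\notin\sigma$, the solution is unique and the term $\|\omega\|_{L^1}$ can be omitted.
\end{theorem}
\begin{proof}
\emph{Step 1: splitting the system.} Put $\alpha=d^*(B\omega)$, $\beta=d\omega$ and $g=\lambda B\omega+f$. In case (T), the forms $d\alpha,\alpha,\beta,\omega$ have zero tangential part. In this order, they solve four systems of type \eqref{D}:
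\begin{equation}\label{chain}
\begin{aligned}
d(d\alpha)&=0,&d^*(B^\tp d\alpha-g)&=0;\\
d\alpha&\text{ is given by the first line},&d^*\alpha&=0;\\
d\beta&=0,&d^*(A\beta)&=g-B^\tp d\alpha;\\
d\omega&=\beta,&d^*(B\omega)&=\alpha.
\end{aligned}
\end{equation}
In case (N), the form $\chi=d^*(A\beta)=g-B^\tp d\alpha$ satisfies
\[
d^*\chi=0,\qquad d(B^{-\tp}\chi-B^{-\tp}g)=0,\qquad\nu\ip\chi=0.
\]
This replaces the first line. The other lines are systems of type \eqref{Dstar} for $\alpha$, $A\beta$ and $B\omega$, with coefficients $I$, $A^{-1}$ and $B^{-1}$.

Let $f\in X$ and $\omega\in X+L^r$. By Theorem \ref{global}(i), the forms $d\alpha,\alpha,\beta$ lie in $X+L^r$, and then $\omega\in X+L^{\tilde r}$. After finitely many repetitions, all four forms lie in $X$. In particular, $f\in L^r$ implies $\omega\in\cD_r$.

\emph{Step 2: existence in $L^2$.} Regard $d$ as a closed operator on $L^2$, with the condition $\nu\wedge u=0$ in case (T) and with no condition in case (N). Let $-d^*$ be its adjoint. On $\mathcal V=\{\phi\in\operatorname{dom}d:B\phi\in\operatorname{dom}d^*\}$, the Lax-Milgram theorem gives a unique $\omega$ such that
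\[
\int_\Omega\langle Ad\omega,d\phi\rangle+\langle d^*(B\omega),d^*(B\phi)\rangle+\langle B\omega+f,\phi\rangle=0\qquad\text{for all }\phi\in\mathcal V.
\]
It also gives a bounded projection $\Pi$ onto $\overline{\operatorname{ran}d}$ with $B(\phi-\Pi\phi)\in\ker d^*$. Testing with $\phi-\Pi\phi$, for $\phi\in\operatorname{dom}d$, shows that $Ad\omega\in\operatorname{dom}d^*$. Testing with $\Pi\phi$, for $B\phi\in\operatorname{dom}d^*$, shows that $d^*(B\omega)\in\operatorname{dom}d$. These test forms span a dense subspace of $L^2$. Hence $\omega\in\cD_2$ and $(L-B)\omega=f$.

\emph{Step 3: the Fredholm alternative.} By Step 1, $\mathcal E_\lambda\subset\cD_r$ for all $r$. The energy identity then gives $\mathcal E_\lambda=0$ for $\lambda>0$. We claim that
\[
\|\omega\|_{\cD_r}\lesssim\|(L-B)\omega\|_{L^r}.
\]
If not, there are $\omega_j$ of norm one with $(L-B)\omega_j\to0$. We apply Theorem \ref{global}(ii) to the last three lines of \eqref{chain}, and then to the first. A subsequence converges in $\cD_r$ to a nonzero element of $\mathcal E_1$, which is impossible.

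By Steps 1 and 2, the range of $L-B$ contains $L^2\cap L^r$. So $L-B:\cD_r\to L^r$ is an isomorphism. The embedding $\cD_r\subset L^r$ is compact by Theorem \ref{global}(ii). Hence $L-\lambda B$ is Fredholm of index zero, and $\sigma$ has no finite limit point. The same arguments apply to the adjoint problem. Integration by parts shows that the range of $L-\lambda B$ annihilates $\mathcal E^*_\lambda$. Thus $\dim\mathcal E_\lambda^*\le\dim\mathcal E_\lambda$, and equality follows by symmetry. This proves (i). It also gives
\begin{equation}\label{low}
\|\omega\|_{\cD_s}\lesssim\|f\|_{L^s}+\|\omega\|_{L^1},
\end{equation}
without the last term if $\lambda\notin\sigma$.

\emph{Step 4: higher regularity.} Suppose that $\omega\in W^jX$ for some $j\le l$. This holds for $j=0$ by Step 1. Then $g\in W^jX$. Theorem \ref{global}, applied along \eqref{chain}, gives $d\alpha\in W^jX$, then $\alpha,\beta\in W^{j+1}X$, and then $\omega\in W^{j+1}X$. By induction, $\omega,\alpha,\beta\in W^{l+1}X$. If $B$ satisfies $(H_{l+2})$, the last line of \eqref{chain} gives $\omega\in W^{l+2}X$. The estimates follow from the closed graph theorem and \eqref{low}. In case (iii), $L$ is bounded from $W^{l+2}X$ to $W^lX$, so we may subtract $\omega_0$.
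\end{proof}

\subsection{Characterization of the boundary}
In this subsection and the next, $m=l+2$, $A\in C^{l+1}(\overline\Omega)$ and $B\in C^{l+2}(\overline\Omega)$. We consider the property
\begin{equation}\label{R}
\text{every solution of $L\omega=f$ with $f\in W^lX(\Omega)$ belongs to $W^{l+2}X(\Omega)$.}\tag{R}
\end{equation}

\begin{theorem}\label{iff}
Let $\nu$ be Dini. Then \eqref{R} holds if and only if $\nu$ is the trace of a multiplier of $W^{l+2}X(\Omega)$. In particular, \eqref{R} does not depend on $A$, $B$, $k$, $N$ or the choice between {\rm(T)} and {\rm(N)}.
\end{theorem}
\begin{proof}
Sufficiency is contained in Theorem \ref{main}(iii). Assume \eqref{R}. The closed graph theorem on $\{\omega\in\cD_s:L\omega\in W^lX\}$ gives
\begin{equation}\label{star}
\|\omega\|_{W^mX}\lesssim\|\omega\|_{L^s}+\|d\omega\|_{W^{m-1}X}+\|d^*(B\omega)\|_{W^{m-1}X}
\end{equation}
for all $\omega$ that satisfy both boundary conditions. We shall apply this to products of special solutions with potentials.

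\emph{Step 1: special solutions.} In case (T), let $\omega=u$, where $u$ is a test field for $B$. In case (N), let $\omega=B^{-1}{*^{-1}}u$, where $u$ is a test field of degree $n-k$ for $*B^{-1}*^{-1}$. In both cases $d\omega$ and $d^*(B\omega)$ lie in $C_c^\infty(\Omega)$, and both boundary conditions hold. By \eqref{star}, $u\in W^mX$.

Proposition \ref{recover}(i) provides a finite family $\mathbf w$ of such forms $\omega$, all bounded, whose test fields determine $\nu$. Put $V=\cN^{m+1}(1+|\nabla^m\mathbf w|)\in X$. Then $\mathbf w\prec V$. We glue the last components of the local maps $\Phi^{-1}$ by a partition of unity and multiply by a small constant. By Lemma \ref{flat}, this gives $\varrho\in C^1(\overline\Omega)\cap C^\infty(\Omega)$ with
\[
0<\varrho\le\tfrac12\dist(\cdot,\partial\Omega),\qquad\nabla\varrho\prec V,
\]
and $\nabla\varrho$ is a nonzero multiple of $\nu$ on $\partial\Omega$. It suffices to prove that $V\in\cP^m$.

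Let $G\ge0$ be bounded, let $h$ and $G_1$ be as in \eqref{h}, and set
\[
S=\sum_{i=1}^m\big(M(Vh)\big)^{1-i/m}(MG_1)^{i/m}.
\]
By Young's inequality,
\begin{equation}\label{S}
\|S\|_X\le\varepsilon\|Vh\|_X+C_\varepsilon\|G\|_X<\infty.
\end{equation}
Fix $\omega$ in the family $\mathbf w$. We have
\[
d(h\omega)=dh\wedge\omega+h\,d\omega,\qquad d^*(Bh\omega)=dh\ip B\omega+h\,d^*(B\omega).
\]
Hence \eqref{h} gives
\begin{equation}\label{product}
\begin{gathered}
\|d(h\omega)\|_{W^{m-1}X}+\|d^*(Bh\omega)\|_{W^{m-1}X}\lesssim\|S\|_X,\\
h|\nabla^m\omega|\le|\nabla^m(h\omega)|+CS.
\end{gathered}
\end{equation}

\emph{Step 2: restoring the second boundary condition.} Near $\partial\Omega$, define a $k$-form $b$ by
\begin{align*}
|\nabla\varrho|^2Bb&=d\varrho\wedge(dh\ip B\omega)&&\text{in case (T)},\\
d\varrho\ip A(d\varrho\wedge b)+d\varrho\wedge(d\varrho\ip b)&=d\varrho\ip A(dh\wedge\omega)&&\text{in case (N)}.
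\end{align*}
Both systems are positive definite, and the second one implies $d\varrho\ip b=0$. Multiply $b$ by a cut-off that equals $1$ near $\partial\Omega$. Then $b=\mathbf c\nabla h$, where $|\nabla^j\mathbf c|\lesssim V^{j/m}$ for $j\le m-1$. So, for $1\le j\le m$,
\[
|\nabla^{j-1}b|\lesssim\sum_{i=1}^jh^{1-j/m}(Vh)^{(j-i)/m}G_1^{i/m}.
\]
H\"older's inequality and $Mh\lesssim h$ yield
\begin{equation}\label{b}
V^{1-j/m}M(\nabla^{j-1}b)\lesssim S.
\end{equation}

With a mollifier $\zeta$ supported in $B_1$, define
\[
\Psi(x,t)=t\int b(x+ty)\zeta(y)\,dy,\qquad v(x)=\Psi(x,\varrho(x)).
\]
Integration by parts gives $\nabla_{x,t}\Psi=\int b(x+ty)\otimes\psi(y)\,dy$, where $\psi\in C_c^\infty(B_1)$ has integral $(0,\dots,0,1)$. Hence $|\nabla^j\Psi|\lesssim M(\nabla^{j-1}b)(x)$ at $t=\varrho(x)$. The chain rule and \eqref{b} give $|\nabla^jv|\lesssim S$ for $0\le j\le m$. Moreover,
\[
|v|\lesssim\varrho\,Mb,\qquad|\nabla v-b\otimes\nabla\varrho|\lesssim\varrho\,M(\nabla b).
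\]
So $v=0$ and $\nabla v=b\otimes\nabla\varrho$ on $\partial\Omega$ in the sense of traces. By the choice of $b$, the form $h\omega-v$ satisfies both boundary conditions.

\emph{Step 3: absorption.} Apply \eqref{star} to $h\omega-v$ and use \eqref{product}. Summing over the family, we get $\|h\nabla^m\mathbf w\|_X\lesssim\|S\|_X$. Now use Lemma \ref{trunc}(i) $m+1$ times, and then \eqref{S}:
\[
\|Vh\|_X\le C\|G\|_X+C\|h\nabla^m\mathbf w\|_X\le C\varepsilon\|Vh\|_X+C_\varepsilon\|G\|_X.
\]
For small $\varepsilon$ this gives $\|VJ_mG\|_X\lesssim\|G\|_X$. By the Fatou property, $V\in\cP^m$. Lemma \ref{mult} gives $\nu\in\cM^m$.
\end{proof}

\subsection{Explicit conditions in Morrey-Lorentz spaces}
\begin{theorem}\label{explicit}
Let $X=\ML$.
\begin{enumerate}[(i)]
\item Let $(l+2)p>n-\mu$. A $C^1$ domain has property \eqref{R} if and only if $\nu\in W^{l+2}\ML$. A Lipschitz domain has property \eqref{R} for all constant $A,B$ if and only if the same condition holds.
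\item Let $\Omega$ be $C^1$. If $\nu\in\cK^{l+2}_q$ for some $q>p$, then \eqref{R} holds. If \eqref{R} holds, then $\nu\in\cK^{l+2}_q$ for every $q\in(1,p)$.
\item Let $\gamma_*=1-\min\{1,n-\mu\}/p$. If $\gamma_*<\gamma\le1$, then every $C^{l+2,\gamma}$ domain has property \eqref{R}. If $0\le\gamma<\gamma_*$, there is a $C^{l+2,\gamma}$ domain, diffeomorphic to a ball, on which \eqref{R} fails for all $A$ and $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
Estimate \eqref{star} and the first paragraph of Step 1 above are valid on any Lipschitz domain. So \eqref{R} implies that the test fields used there lie in $W^mX$ and satisfy
\begin{equation}\label{testbound}
\|T^\Omega F\|_{W^mX}\lesssim\|F\|_{W^mX}+\|T^\Omega F\|_{L^s}.
\end{equation}

(i) Necessity is Proposition \ref{recover}(ii). Conversely, if $\nu\in W^mX$, then $\nu$ is a H\"older continuous multiplier by Proposition \ref{MLmult}(i). So Theorem \ref{main} applies.

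(ii) The first claim is Theorem \ref{main} under alternative (b). For $m>\tau$, the second claim follows from (i), because $X\subset Y^m_q$ on $\Omega$. Let $m\le\tau$. By Theorem \ref{global}(i) and the closed graph theorem, the operator $T^\Omega$ of the transposed coefficient is bounded on $L^{s'}$. By duality, $T^\Omega$ is bounded on $L^s$. So the last term in \eqref{testbound} can be dropped, and Proposition \ref{recover}(iii) applies.

(iii) On a $C^{m,\gamma}$ domain, $\nu$ has an extension whose derivatives of order $m$ are $\lesssim\dist(\cdot,\partial\Omega)^{\gamma-1}$. This function lies in $Y^m_q$ if $(1-\gamma)q<\min\{1,n-\mu\}$. For $\gamma>\gamma_*$ we can take $q>p$ and use (ii).

Conversely, suppose that a $C^m$ domain has property \eqref{R}. Then $\nu\in W^mX$ by Theorem \ref{iff}. The trace theorem gives $\nabla^m\varphi\in W^{1-1/q,q}_{\rm loc}$ for all $q\in(1,p)$. If $\tau<1$, Morrey's theorem also gives $\nabla^m\varphi\in C^{0,1-\tau}_{\rm loc}$. Hence $\nabla^m\varphi\in W^{t,1}_{\rm loc}$ for all $t<\gamma_*$. Now take $\gamma<\gamma'<\gamma_*$ and a domain with a boundary graph $\varphi=\varphi(x_1)$ such that $\varphi^{(m)}=\sum_j2^{-j\gamma'}\cos(2^jx_1)$. This Weierstrass function is in $C^{0,\gamma'}$, but not in $W^{t,1}_{\rm loc}$ for any $t>\gamma'$.
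\end{proof}

\begin{remark}
Let $X=L^p$. If $(l+2)p>n$, then Section \ref{flatsec} and the trace theorem show that the condition in (i) is $\partial\Omega\in W^{l+3-1/p,p}$. For every $p$, Maz'ya's criterion \cite{MS} states that $V\in\cP^m$ if and only if $\int_KV^p\lesssim\operatorname{cap}_{m,p}(K)$ for all compact $K$, where $\operatorname{cap}_{m,p}$ is the Bessel capacity.
\end{remark}

\begin{remark}\label{correction}
On a domain diffeomorphic to a ball, $0\notin\sigma$, since the elements of $\mathcal E_0$ represent relative or absolute cohomology classes. There the existence of $W^{l+2}X$ solutions for $\lambda=0$ implies \eqref{R}. Part (iii) therefore shows that the theorems of \cite[Section 5.1]{SS} do not hold on all $C^{l+2}$ domains. The reason is that pullback by a $C^{l+2}$ map multiplies a form by a matrix that is only $C^{l+1}$. On such domains, Theorem \ref{main}(ii) remains valid.
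\end{remark}

We now show that the Dini condition cannot be removed from Theorem \ref{iff}, and that $q=p$ is not allowed in the first claim of Theorem \ref{explicit}(ii). The example is modelled on the logarithmic examples in \cite[Chapter 14]{MS}.

\begin{proposition}\label{example}
Let $n=3$, $k=N=1$, $l=0$, $X=L^{3/2}$, and let $A$ and $B$ be the identity. There is a $C^1$ domain whose normal has modulus of continuity $C/\log(1/t)$ and belongs to $\cM^2\cap\cK^2_{3/2}$, but on which \eqref{R} fails for {\rm(T)}.
\end{proposition}
\begin{proof}
Let $u=|x|-x_3\log(|x|+x_3)$ and $\ell=\log(1/|x|)$. In the cone $\{x_3>-|x'|\}$ we have
\[
\nabla u=\Big(\frac{x'}{|x|+x_3},\,-\log(|x|+x_3)\Big)=\ell e_3+O(1),\qquad\Delta u=0.
\]
Near the origin, $u>0$ on $\{x_3=0\}\setminus\{0\}$ and $u<0$ on the rest of the boundary of the cone. So there $\{u=0\}$ is a $C^1$ graph, smooth away from $0$. Let $\Omega$ agree with $\{u>0\}$ in the cone near $0$, and let it be smooth elsewhere. Near $0$, the field $\tilde\nu=-\nabla u/|\nabla u|$ satisfies
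\[
|\tilde\nu+e_3|\lesssim\ell^{-1},\qquad|\nabla^j\tilde\nu|\lesssim|x|^{-j}\ell^{-1}\quad(j=1,2).
\]
This gives the modulus of continuity. For $h$ supported in $B_{1/2}$, Hardy's inequality in the variable $\ell$ and then Hardy's inequality in $\R^3$ give
\[
\big\||x|^{-2}\ell^{-1}h\big\|_{L^{3/2}}\lesssim\big\||x|^{-1}\nabla h\big\|_{L^{3/2}}\lesssim\|\nabla^2h\|_{L^{3/2}}.
\]
So $|\nabla^2\tilde\nu|\in\cP^2$. By Lemmas \ref{trunc} and \ref{mult}, $\nu\in\cM^2\subset\cK^2_{3/2}$.

Let $\eta$ be a cut-off with small support that equals $1$ near $0$, and set
\[
\omega=\eta\,du-(\nabla\eta\cdot\nabla u)\,|\nabla u|^{-2}\,u\,du.
\]
Then $\omega\in\cD_2$ for (T), and $\Delta\omega$ is bounded. Near $0$, however, $\nabla^2\omega=\nabla^3u$ is nonzero and homogeneous of degree $-2$. So it is not in $L^{3/2}$.
\end{proof}

\begin{remark}
Two questions remain open here. For a $C^1$ domain without the Dini condition and with $(l+2)p\le n-\mu$, we do not decide \eqref{R} at the single exponent $p=\sup\{q:\nu\in\cK^{l+2}_q\}$. We also do not claim that the conditions on $A$ and $B$ in Theorem \ref{main} are necessary.
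\end{remark}

\subsection{Hodge decomposition}
\begin{theorem}
Let $A$ satisfy $(H_{l+1})$. Every $k$-form $f\in W^lX(\Omega)$ can be written as
\[
f=d\alpha+d^*(A\beta)+h,\qquad d^*\alpha=0,\quad d\beta=0,\quad dh=0,\quad d^*h=0,
\]
with $\|\alpha\|_{W^{l+1}X}+\|\beta\|_{W^{l+1}X}+\|h\|_{W^{l+1}X}\le C\|f\|_{W^lX}$. We may require either that $\alpha,\beta,h$ have zero tangential part, or that $\alpha,A\beta,h$ have zero normal part.
\end{theorem}
\begin{proof}
Take $B=I$ and $\lambda=0$. By the energy identity, $\mathcal E_0=\mathcal E_0^*$ is the space of harmonic fields with the chosen boundary condition. By Theorem \ref{main}, it is a finite dimensional subspace of $W^{l+1}X\cap L^{s'}$. Let $h$ be the orthogonal projection of $f$ onto it. Solve $L\omega=f-h$ with $\omega\perp\mathcal E_0$, so that $\|\omega\|_{L^s}\lesssim\|f\|_{L^s}$. Set $\alpha=d^*\omega$ and $\beta=d\omega$, and apply Theorem \ref{main}(ii).
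\end{proof}

\subsection{Gaffney inequality}
\begin{theorem}
Let $m\ge1$, and fix one of the conditions $\nu\wedge u=0$ and $\nu\ip Bu=0$. If $B$ satisfies $(H_m)$, then every $k$-form $u\in X$ with this boundary condition and with $du,d^*(Bu)\in W^{m-1}X$ belongs to $W^mX$, and
\[
\|u\|_{W^mX}\le C\big(\|du\|_{W^{m-1}X}+\|d^*(Bu)\|_{W^{m-1}X}+\|u\|_X\big).
\]
If $\nu$ is Dini and $B\in C^m(\overline\Omega)$, this conclusion holds if and only if $\nu\in\cM^m$.
\end{theorem}
\begin{proof}
The first claim follows from Theorem \ref{global}(iii), its Hodge dual and the closed graph theorem. For necessity, note that test fields are bounded by Lemma \ref{decay}(i), and so they lie in $X$. We then repeat Steps 1 and 3 in the proof of Theorem \ref{iff}, with the displayed inequality in place of \eqref{star}. There is no second boundary condition, so we take $v=0$.
\end{proof}

\end{document}
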